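\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\spa{span}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\re{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Rad}{\mathcal R}

\begin{document}

\title{Hypersurface immersions with weakly parallel cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graph immersions whose cubic form is parallel for the Levi-Civita connection are known to correspond to metrised Jordan algebras. We remove the hypotheses on the transversal vector field and on the connection from this correspondence. The cubic form $C$ of a non-degenerate hypersurface in $\mathbb A^{n+1}$ with affine fundamental form $h$ is called weakly parallel if some torsion-free connection preserves the ideal generated by $h$ and $C$. We determine all such hypersurfaces for $n\ge3$, in every signature. Apart from quadrics, certain envelopes of quadrics, and one explicit family in dimension 3, they are projectively equivalent to pieces of complete symmetric hypersurfaces $\gamma(\one,\log x)=0$. Here $(J,\gamma)$ is a unital metrised Jordan algebra of dimension $n+2$ with $\gamma(\one,\one)=0$. For all $n\ge2$ we also determine the hypersurfaces whose traceless cubic form is parallel for the Levi-Civita connection. A graph or centro-affine immersion of this kind is a quadric or has parallel cubic form. The definite and the Lorentzian Jordan hypersurfaces are listed in all dimensions.
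\end{abstract}

\section{Introduction}

A non-degenerate hypersurface immersion $f:M\to\mathbb A^{n+1}$ with a transversal vector field $\xi$ carries two basic symmetric tensors, the affine fundamental form $h$ and the cubic form $C$. The traceless part $\tilde C$ of $C$ vanishes precisely on the quadrics \cite{NS}. The next simplest condition is $\hat\nabla C=0$, where $\hat\nabla$ is the Levi-Civita connection of $h$. It has been studied separately for three choices of $\xi$.

For the Blaschke normal the condition forces $f$ to be an affine hypersphere \cite{BNS}. The convex and the Lorentzian solutions were listed in \cite{HLV} and \cite{HLLV}. For centro-affine immersions Hildebrand \cite{Hil15} found a correspondence with unital Jordan algebras, valid in every signature. The convex ones were listed in \cite{CHM}, and treated intrinsically in \cite{Kob}. For graph immersions, where $\xi$ is constant, Hildebrand \cite{Hil21} proved that the solutions correspond to metrised Jordan algebras $(J_0,\gamma)$. Each of them extends to a complete symmetric space and is locally the graph of
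\begin{equation}\label{F}
F(u)=\sum_{k\ge2}\frac{(-1)^k}{k}\gamma(u,u^{k-1}).
\end{equation}
The convex ones were listed in \cite{LX}.

The weaker condition $\hat\nabla\tilde C=0$ has been solved for centro-affine surfaces \cite{LW} and for convex centro-affine hypersurfaces \cite{CH}. We are not aware of a solution for general $\xi$, or for indefinite metrics with $n\ge3$.

\medskip

In this paper we show that the correspondence of \cite{Hil21} persists under a much weaker hypothesis. We allow any $\xi$ and any torsion-free connection, and ask only that parallel transport preserve $h$ up to scale, and $C$ up to scale and multiples of $h$. We then call $C$ \emph{weakly parallel}. This condition is independent of $\xi$ and projectively invariant. Our main result, Theorem \ref{main}, determines all its solutions for $n\ge3$. Outside explicitly described exceptional families, they are pieces of the \emph{Jordan hypersurfaces}
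\[
\gamma(\one,\log x)=0
\]
in the projective space of a unital metrised Jordan algebra $(J,\gamma)$ with $\gamma(\one,\one)=0$. These are complete symmetric spaces. If $C$ is not a cube modulo $h$ and $n\ge4$, there are no exceptions.

Theorem \ref{LC} solves the equation $\hat\nabla\tilde C=0$ for all $n\ge2$, all signatures and all $\xi$. By Theorem \ref{graph}, on a graph or centro-affine immersion other than a quadric this equation already implies $\hat\nabla C=0$. The hypersurfaces of \cite{Hil21} and \cite{Hil15} turn out to be the Jordan hypersurfaces whose algebra has a one-dimensional ideal, isotropic in the first case and non-isotropic in the second. There are others, even convex ones, such as $|z|^3=\det X$ with $z\in\R^3$ and $X$ a positive definite $3\times3$ matrix. Theorem \ref{list} lists the definite and the Lorentzian Jordan hypersurfaces. It yields all Lorentzian graph immersions with parallel cubic form, of which \cite{HLLV},\cite{Hil21} list the improper affine hyperspheres. We do not add to the classification of nilpotent algebras in \cite{Hil21}.

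The ideas of reading the difference tensor as a Jordan product, and of obtaining the complete hypersurface as an orbit, are taken from \cite{Hil15},\cite{Hil21}. We combine them with the moving frames of projective hypersurface theory \cite{Sas99}. The main new steps are Lemmas \ref{rigid} and \ref{closed}, which show that the remaining coefficients of the frame are parallel and that the connection is metric.

Section \ref{sec_hyp} contains the structure equations and Section \ref{sec_alg} the algebraic background. The main theorem is proved in Section \ref{sec_corr}. Section \ref{sec_LC} deals with the Levi-Civita connection, and Section \ref{sec_list} with definite and Lorentzian metrics.

\section{Hypersurface immersions}\label{sec_hyp}

In this section we derive the structure equations and settle the case where the cubic form is a cube.

The manifold $M$ is connected, of dimension $n\ge2$, and we pass to its universal cover. Symmetric tensors are regarded as polynomials on the tangent spaces, and $\equiv$ denotes congruence modulo $h$. A bilinear form $S$ is identified with an operator by $S(X,Y)=h(SX,Y)$. We write $(X\otimes Y)Z=h(Y,Z)X$, $X\wedge Y=X\otimes Y-Y\otimes X$ and $X\odot Y=X\otimes Y+Y\otimes X$. By unique factorization of quadratic forms,
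\begin{equation}\label{scalar}
X\odot BY=Y\odot BX\ \text{ for all }X,Y\quad\Longrightarrow\quad B\in\R I.
\end{equation}

\subsection{Lifts and frames}

We regard $\mathbb A^{n+1}$ as a hyperplane $\ell=1$ in $V=\R^{n+2}$, and so as part of $\mathbb P(V)$. A \emph{lift} of $f$ is a pair of nowhere vanishing maps $x:M\to V$, $\nu:M\to V^*$ with $[x]=f$ and $\nu(x)=\nu(dx)=0$. With primes denoting derivatives along a curve of velocity $Z$, put
\[
h(Z,Z)=-\nu'(x'),\qquad c_0(Z)=\tfrac12\bigl(\nu''(x')-\nu'(x'')\bigr).
\]
For $x=f$ and $\nu(\xi)=1$, $h$ is the affine fundamental form and $C\equiv-2c_0$, with equality if $\xi$ is equiaffine. Passing to the lift $(e^ax,e^b\nu)$ replaces $h,c_0$ by $e^{a+b}h$ and $e^{a+b}(c_0+\frac32(da-db)h)$. Hence the ideal $(h,C)$ is a projective invariant, and so is the traceless part of $c_0$ with one index raised. Every metric conformal to $h$ comes from some $\xi$.

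Choose $y_0:M\to V$ with $\nu(y_0)=1$, $d\nu(y_0)=0$. Modulo $x$ we have the Gauss formula $X(x_*Y)=x_*(\hat\nabla_XY+K^0_XY)+h(X,Y)y_0$, where $K^0$ is $c_0$ with a raised index.

A \emph{frame} is a smooth splitting $V=\R x\oplus T\oplus\R y$ with $\R x\oplus T=\ker\nu$ and $\nu(y)=1$. It is described by two arbitrary 1-forms $\beta,\chi$: the space $T$ consists of the vectors $x_*X+(\beta+\chi)(X)x$, and $y=y_0+x_*(\beta-\chi)^\sharp$ modulo $x$. We identify $T$ with $TM$. Let
\[
\nabla_XY=\hat\nabla_XY+\beta(X)Y+\beta(Y)X-h(X,Y)\beta^\sharp .
\]
These are the \emph{Weyl connections}, that is, the torsion-free connections preserving $h$ up to scale. Put $c=c_0+3\chi h$ and define $K$ by $h(K_XY,Z)=c(X,Y,Z)$. Substitution into the Gauss formula shows that the flat connection of $M\times V$ is $D=\D+A-\chi I$, where
\begin{equation}\label{frame}
\begin{aligned}
\D_Xx&=-\beta(X)x,&A_Xx&=X,\\
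\D_XY&=\nabla_XY-\beta(X)Y,\qquad&A_XY&=P(X,Y)x+K_XY+h(X,Y)y,\\
\D_Xy&=\beta(X)y,&A_Xy&=\theta(X)x+QX
\end{aligned}
\end{equation}
for certain tensors $P,Q,\theta$. We extend $h$ to two metrics $\gamma$ and $G$ on $M\times V$, for which $x,y$ are null and orthogonal to $T$, and $\gamma(x,y)=1$, $G(x,y)=-1$. Both are preserved by $\D$. For an orthonormal basis $E_i$ of $T$ we get
\begin{equation}\label{det}
\tr K_X-(n+2)\chi(X)=X\log|\det(x,E_1,\dots,E_n,y)|.
\end{equation}

We differentiate $A$ with $\D$, using $\nabla$ on the index $X$. The entries $X$ and $h(X,Y)y$ of $A_X$ are then parallel, and the entries $K,P$ have derivatives $\nabla K,\nabla P$. Flatness of $D$ reads
\begin{equation}\label{flat}
R^{\D}(X,Y)+[A_X,A_Y]+(\D_XA)_Y-(\D_YA)_X=d\chi(X,Y)I .
\end{equation}
With $B=P-Q$, the self-adjoint part of the block $T\to T$ is
\begin{equation}\label{codazzi}
(\nabla_XK)_Y-(\nabla_YK)_X+\tfrac12(X\odot BY-Y\odot BX)=d\chi(X,Y)I .
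\end{equation}
For a bilinear form $S$ put
\[
\partial S(X,Y)=SX\wedge Y+X\wedge SY-\bigl(S(X,Y)-S(Y,X)\bigr)I .
\]
This tensor satisfies the first Bianchi identity. For $n\ge3$ the map $\partial$ is injective: if $\partial S=0$, then $S$ is symmetric, and contraction gives $(n-2)S+(\tr S)I=0$.

\begin{lemma}\label{adapted}
Suppose $(\nabla_XK)_Y=(\nabla_YK)_X$, and let $n\ge3$ or $K$ be traceless. Without changing $h,\nabla,K$ we can achieve $\chi=0$ and $P=Q$. In such an \emph{adapted} frame every $A_X$ is $\gamma$-self-adjoint, $R^{\D}(X,Y)=-[A_X,A_Y]$, and the curvature $R$ of $\nabla$ satisfies
\begin{gather}
R(X,Y)=-[K_X,K_Y]-\partial P(X,Y),\qquad d\beta(X,Y)=P(X,Y)-P(Y,X),\label{gauss}\\
P(X,K_YZ)+\theta(X)h(Y,Z)=P(Y,K_XZ)+\theta(Y)h(X,Z),\label{PK}\\
(\nabla_XP)(Y,Z)=(\nabla_YP)(X,Z).\label{codP}
\end{gather}
If $\beta=0$, then $d\theta=0$. If $K$ is traceless, then $(n-1)\theta(X)=\tr(K_XP)$, so that $\nabla K=\nabla P=0$ implies $\D A=0$.
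\end{lemma}

\begin{proof}
If $K$ is traceless, then $\chi$ is exact by \eqref{det}. If $n\ge3$, a generic pair $X,Y$ is orthogonal to a non-null vector $Z$, and evaluating \eqref{codazzi} on $(Z,Z)$ gives $d\chi=0$. So $\chi=ds$, and the lift $(e^sx,e^{-s}\nu)$ removes $\chi$. Now $B$ is scalar by \eqref{codazzi} and \eqref{scalar}. Replacing $y$ by $y+\phi x$ replaces $B$ by $B-2\phi I$, so exactly one choice gives $P=Q$.

Then $A_X$ is self-adjoint, and \eqref{flat} splits into its skew part $R^\D=-[A,A]$ and its self-adjoint part. The blocks of the former are \eqref{gauss} and \eqref{PK}. Those of the latter give \eqref{codP} and $d\theta=0$. The formula for $\theta$ is the trace of \eqref{PK} over $Y,Z$.
\end{proof}

If $\hat\nabla\tilde C=0$, we may take $\beta=0$ and $K$ traceless. We call the resulting adapted frame \emph{canonical}. It is determined by $h$, up to replacing the lift by $(tx,t^{-1}\nu)$ with constant $t$. In it $P$ is symmetric.

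\subsection{Weak parallelism}

\begin{definition}
The cubic form is \emph{weakly parallel} if there is a torsion-free connection on $M$ whose parallel transports preserve the ideals $(h,C)$ in the algebras of polynomials on the tangent spaces.
\end{definition}

Such a connection preserves the lines $\R h$ and $\R\tilde C$, so it is a Weyl connection $\nabla$. By a partition of unity the condition is local. For $n=2$ it holds wherever $\tilde C$ has three distinct zeros, as one sees from the Chern connection of the corresponding 3-web. We therefore study it for $n\ge3$.

Let $\N$ be the set of nonzero null vectors in a complexified tangent space. For $n\ge3$ it is a smooth irreducible cone with $T_Z\N=Z^\perp$, and a polynomial vanishing on it is $\equiv0$. We call $c$ a \emph{cube} if $c\equiv\omega^3$ for a linear form $\omega$, possibly zero. Two linear forms with congruent cubes differ by a cube root of unity. Hence $\omega$ can be chosen real, and is then unique.

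\begin{lemma}\label{recurrent}
Let $n\ge3$, and let $C\not\equiv0$ be weakly parallel with respect to $\nabla$. If $c$ is not a cube and $K$ is chosen traceless, then $\nabla K=0$. If $c$ is a cube and $\chi$ is chosen such that $c=\omega^3$, then $\nabla$ preserves the line $\R\omega$ and Lemma \ref{adapted} applies.
\end{lemma}

\begin{proof}
In both cases parallel transport preserves the line $\R K$, so $\nabla K=\rho\otimes K$ for a 1-form $\rho$. Evaluate \eqref{codazzi} on $(Z,Z)$, with $Y=Z\in\N$ and $X\perp Z$. This gives $3\rho(X)c(Z)=\rho(Z)\,dc(X)$. At a point where $\rho\neq0$, the function $c/\rho^3$ is therefore constant on $\N$. So $\rho=0$ in the first case. In the second case $\rho$ is a multiple of $\omega$, and $\rho(X)K_Y$ is symmetric in $X,Y$.
\end{proof}

\subsection{Envelopes of quadrics}

\begin{definition}\label{def_env}
We call $f$ an \emph{envelope of quadrics} if locally there are a submersion $t:M\to\R$, and families of non-degenerate quadratic forms $G_t$ and of linear forms $\eta_t$ on $V$, such that
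\[
\dot G_t=\pm\eta_t^2,\qquad G_t(x,x)=\eta_t(x)=0,\qquad\dot\eta_t(x)\ne0,
\]
and $G_t^{-1}(\eta_t,\eta_t)$ vanishes either identically or nowhere.
\end{definition}

Such a hypersurface is obtained from $G_0$ and a curve $\eta_t$ by one integration and the elimination of $t$.

\begin{lemma}\label{envelope}
Let $n\ge3$. Then $C$ is weakly parallel and a nonzero cube if and only if $f$ is an envelope of quadrics.
\end{lemma}

\begin{proof}
Take an adapted frame with $c=\omega^3$, and put $N=\omega^\sharp$, $\eta=G(N,\cdot)$. By \eqref{PK}, $\theta(X)Y-\theta(Y)X\in\R N$ for all $X,Y$. Choosing $Y\in\ker\theta$ outside $\R N$ gives $\theta=0$. Now \eqref{frame} shows that $A_X-\omega(X)\eta(\cdot)N$ is $G$-skew. Hence
\begin{equation}\label{DG}
D_XG=-2\omega(X)\eta^2 .
\end{equation}
So the map $G:M\to S^2V^*$ has rank one, and locally it factors through a submersion $t$. We get $\dot G_t=\pm\eta_t^2$ with $\eta_t$ proportional to $\eta$. Further $G(x,x)=\eta(x)=0$ and $\eta(dx)=\omega\ne0$, whence $\dot\eta_t(x)\neq0$. Finally $G^{-1}(\eta,\eta)=h(N,N)$ vanishes everywhere or nowhere, because the line $\R N$ is parallel.

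Conversely, let $f$ be an envelope. Then $\nu=-G_t(x,\cdot)$ completes $x$ to a lift, with $h=G_t(dx,dx)$. Put $N=G_t^{-1}\eta_t$. We have $G_t(N,x)=0$ and $G_t(\dot N,x)=\dot\eta_t(x)\ne0$. If $N$ is null for all $t$, then differentiation gives $G_t(\dot N,N)=0$. So in either case there is a null vector $y\in\spa\{x,N,\dot N\}$ with $G_t(y,N)=0$ and $G_t(x,y)=-1$. Let $T$ be the orthogonal complement of $x,y$. In this frame $G=G_t$ and $N\in T$.

Comparing $DG=\pm dt\otimes\eta_t^2$ with \eqref{frame}, we find $\chi=0$ and $h(K_XY,Z)=\mp\frac12dt(X)h(N,Y)h(N,Z)$. Thus $c$ is a nonzero multiple of $h(N,\cdot)^3$. Since $D_XN=dt(X)\dot N\in\spa\{x,N,y\}$, we get $\nabla_XN\in\R N$. So $\nabla$ preserves the ideal $(h,c)$.
\end{proof}

\section{Jordan algebras}\label{sec_alg}

Here we collect the algebraic facts we need, for which see \cite{Jac},\cite{Koe}, and define the Jordan hypersurfaces.

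Let $J$ be a finite-dimensional real Jordan algebra with unit $\one$, product $\bullet$ and multiplication operators $L_u$. Put $U_u=2L_u^2-L_{u^2}$. The algebra is power-associative, the operators $[L_u,L_v]$ are derivations, and $L_u$ is nilpotent if $u$ is. Moreover,
\[
L_{u^3}=3L_{u^2}L_u-2L_u^3,\qquad U_{\exp u}=\exp(2L_u),\qquad(U_uv)^{-1}=U_u^{-1}v^{-1},
\]
and the derivative of $u\mapsto u^{-1}$ is $-U_u^{-1}$. The radical $\Rad$ is the largest nil ideal and the intersection of the maximal ideals. The quotient $J/\Rad$ is a direct sum of simple algebras.

A \emph{trace form} on a commutative algebra is a symmetric bilinear form $\gamma$ for which all $L_u$ are self-adjoint. It satisfies
\begin{equation}\label{pair}
\gamma([L_a,L_b]u,v)=\gamma([L_u,L_v]a,b).
\end{equation}
If $\gamma$ is non-degenerate, the algebra is \emph{metrised}. Then the orthogonal complement $I^\perp$ of an ideal $I$ is an ideal, and $I\bullet I^\perp=0$. The \emph{weight} of $(J,\gamma)$ is $\gamma(\one,\one)$, its \emph{index} is the number of negative eigenvalues of $\gamma$, and its \emph{potential} is the function $\Phi(u)=\gamma(\one,\log u)$ near $\one$. Termwise differentiation gives $d\Phi=\gamma(u^{-1},du)$. Weight, index and potential are additive over orthogonal direct sums.

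Let $(J_0,\gamma)$ be a metrised Jordan algebra, not necessarily unital, and let $a\in\R$. Put $J=\R\one\oplus J_0\oplus\R z$. Add $\gamma(u,v)z$ to the product of $u,v\in J_0$, and let $z\bullet J_0=0$, $z^2=0$. Extend $\gamma$ by $\gamma(\one,\one)=a$, $\gamma(\one,z)=1$, $\gamma(z,z)=0$ and $J_0\perp\one,z$. This is a double extension in the sense of \cite{BB}. It is a unital metrised Jordan algebra with potential
\begin{equation}\label{ext}
\Phi(s\one+u+tz)=a\log s+t/s-F(u/s),
\end{equation}
where $F$ is given by \eqref{F}. Every unital metrised Jordan algebra with an isotropic one-dimensional ideal $\R z$ arises in this way, with $J_0=\{\one,z\}^\perp\cong z^\perp/\R z$.

\medskip

Now let $(J,\gamma)$ have dimension $n+2$ and weight zero. Put
\[
\mathfrak m=\{u\in J\,|\,\gamma(\one,u)=0,\ \tr L_u=0\}.
\]
Then $\one^\perp=\R\one\oplus\mathfrak m$, so $\mathfrak m$ is non-degenerate of dimension $n$. The derivations $[L_u,L_v]$ are skew, kill $\one$, and take values in $\mathfrak m$. Hence $L_{\mathfrak m}+[L_{\mathfrak m},L_{\mathfrak m}]$ is a Lie algebra. Let $\Theta\subset SL(J)$ be the corresponding connected group. It is generated by the operators $\exp L_u=U_{\exp(u/2)}$, $u\in\mathfrak m$, and therefore
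\begin{equation}\label{inverse}
(g\one)^{-1}=(g^*)^{-1}\one\qquad(g\in\Theta).
\end{equation}

\begin{definition}
The \emph{Jordan hypersurface} $M_J\subset\mathbb P(J)$ is the orbit of $[\one]$ under $\Theta$.
\end{definition}

The orbit $\Theta\one$ has tangent space $\mathfrak m$ at $\one$ and contains $\exp\mathfrak m$. So $M_J$ is an injectively immersed hypersurface, given near $[\one]$ by $\Phi=0$. By \eqref{inverse}, the pair $x\in\Theta\one$, $\nu=\gamma(x^{-1},\cdot)$ is a $\Theta$-equivariant lift. Its metric
\[
h_J=-\gamma(d(x^{-1}),dx)
\]
is unchanged by constant rescalings of $x$, hence defined on $M_J$. At $\one$ it equals $\gamma|_{\mathfrak m}$.

\section{Immersions and Jordan algebras}\label{sec_corr}

We now relate the hypersurfaces of Section \ref{sec_hyp} to the algebras of Section \ref{sec_alg}.

\subsection{Jordan algebras defined by immersions}

Let $\mathfrak a$ be the Lie algebra of those operators $\delta=\lambda I+\delta_0$ on a tangent space, with $\delta_0$ skew, which are derivations of $K$. The condition on $\delta$ is
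\begin{equation}\label{der}
\lambda\,c(Z)+dc(\delta_0Z)=0\quad\text{for all }Z .
\end{equation}
We call $c$ \emph{special} if $n=3$ and, for some basis $E_0,E_1,E_2$ with dual basis $e^0,e^1,e^2$,
\begin{equation}\label{special}
\pm h=2e^0e^2+(e^1)^2,\qquad c\equiv3e^0(e^1)^2 .
\end{equation}

\begin{lemma}\label{rigid}
Let $n\ge3$, let $\nabla K=0$ in an adapted frame, and let $c$ not be a cube. If $c$ is not special, or if $\beta=0$, then $\nabla P=0$.
\end{lemma}

\begin{proof}
The curvature $R$ and its derivative take values in $\mathfrak a$. Fix a point and put $S_W=\nabla_WP$. By \eqref{gauss} and \eqref{codP},
\begin{equation}\label{SW}
\partial S_W(X,Y)\in\mathfrak a,\qquad S_W(X,Y)=S_X(W,Y).
\end{equation}

1. Let $n\ge4$, and let $\Delta$ be the reduced zero divisor of $c$ on the quadric $\mathbb P(\N)$. We first note:
\begin{center}
$(*)$\quad a cubic form vanishing to second order along $\Delta$ is $\equiv0$.
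\end{center}
Indeed, for $n\ge5$ the Picard group of the quadric is generated by the hyperplane class, so otherwise $\Delta$ has degree 1. For $n=4$ the quadric is $\mathbb P^1\times\mathbb P^1$. Then $\Delta$ would have bidegree at most $(1,1)$, hence exactly $(1,1)$, as it supports a divisor of bidegree $(3,3)$. In both cases $\Delta$ would be a hyperplane section and $3\Delta$ the divisor of $c$, making $c$ a cube.

Consider on $\N$ the functions $q_W(Z)=S_W(Z,Z)$ and the 1-forms $\pi_W=S_W(\cdot,Z)$. For $Z\in\N$ and $X,Y\perp Z$, condition \eqref{der} for $\partial S_W(X,Y)$ reads
\[
\bigl(S_W(Y,X)-S_W(X,Y)\bigr)c+dc(X)\pi_W(Y)-dc(Y)\pi_W(X)=0 .
\]
This says that $c\pi_W$ is closed on $\N$. It is homogeneous of degree 5, so Euler's formula gives
\begin{equation}\label{euler}
d(cq_W)=5c\pi_W\quad\text{on }\N .
\end{equation}
Define a 1-form $\Psi$ on $\N$ by $\Psi(X)=cq_X$. By \eqref{euler} and \eqref{SW},
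\[
d\Psi(X,Y)=5c\bigl(S_Y(X,Z)-S_X(Y,Z)\bigr)=0 .
\]
Hence $d(c\sigma)=6\Psi$, where $\sigma(Z)=S_Z(Z,Z)$.

Suppose $c$ vanishes to order $m$ along a component of $\Delta$. By \eqref{euler}, each $cq_W$ vanishes there to order at least $m+1$. So does $\Psi$, and then $c\sigma$ vanishes to order at least $m+2$. Thus $q_W$ vanishes on $\Delta$, and $\sigma$ vanishes on $\Delta$ to second order. By $(*)$ we get $\sigma\equiv0$, and hence $\Psi=0$.

This means that $q_W$ vanishes on $\N\cap W^\perp$. For generic $W$ we conclude $q_W\equiv h(W,\cdot)\lambda$, with a linear form $\lambda$ vanishing on $\Delta$. Applying $(*)$ to $\lambda^3$ gives $\lambda=0$. So $q_W\equiv0$ for all $W$, and $\pi_W=0$ on $\N$ by \eqref{euler}. Every null vector is then an eigenvector of $S_W^*$, whence $S_W=\mu(W)h$. The symmetry in \eqref{SW} forces $\mu=0$.

2. Let $n=3$. As $c$ is not a cube, it has at least two distinct zeros on the conic $\mathbb P(\N)$. For $\delta\in\mathfrak a$ the rotation $\delta_0$ fixes them and determines $\delta$. So $\dim\mathfrak a\le1$, and $\mathfrak a$ contains no nonzero nilpotent rotation.

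Suppose that not all $S_W$ vanish. Then $\mathfrak a=\R\delta$, and $\partial S_W=\phi_W\otimes\delta$ with 2-forms $\phi_W$. By the Bianchi identity the vector dual to $\phi_W$ lies in $\ker\delta$. But $\delta$ has rank at least 2: otherwise $\delta+\delta^*=2\lambda I$ is singular, and $\delta$ is skew of rank 1, which is impossible. So the $S_W$ are proportional, and \eqref{SW} gives $S_W(X,Y)=\rho(W)\rho(X)\zeta(Y)$ with nonzero linear forms $\rho,\zeta$. Consequently
\[
X\wedge\zeta^\sharp+\zeta(X)I\in\mathfrak a\qquad\text{for all }X\in\ker\rho .
\]
One of these operators with $X\ne0$ must vanish. Hence $E_0=\zeta^\sharp$ is null and lies in $\ker\rho$. If $\ker\rho=E_0^\perp$, we get a nonzero nilpotent rotation in $\mathfrak a$. So $\ker\rho$ has a null basis $E_0,E_2$ with $h(E_0,E_2)=1$. Complete it by a unit normal $E_1$. Then $\mathfrak a$ contains $E_2\wedge E_0+I=\diag(0,1,2)$. By \eqref{der}, $c$ is a combination of $e^0(e^1)^2$ and $(e^0)^2e^2$, so it is special. Moreover $\rho\otimes\zeta$ is not symmetric, so $\beta\neq0$.
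\end{proof}

\begin{lemma}\label{closed}
If $\D A=0$ in an adapted frame, then $d\beta=0$.
\end{lemma}

\begin{proof}
Fix a point and complexify. Put $\mathfrak p=\{A_X\}$ and $\mathfrak k=[\mathfrak p,\mathfrak p]$, which is spanned by the operators $R^\D(X,Y)$. Since $A$ is parallel, $[\mathfrak k,\mathfrak p]\subset\mathfrak p$. So $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is a Lie algebra with involution $u\mapsto-u^*$. An element $\delta\in\mathfrak k$ is skew on $T$ and satisfies $\delta x=\lambda(\delta)x$, for a character $\lambda$ of $\mathfrak k$. Evaluating on $x$ shows $[\delta,A_X]=A_{\delta X-\lambda(\delta)X}$, whence
\begin{equation}\label{trace}
\tr(\ad\delta|_{\mathfrak p})=-n\lambda(\delta).
\end{equation}
We have to show that $\lambda=0$. Suppose it is not.

Choose a Levi decomposition $\mathfrak g=\mathfrak s\oplus\mathfrak r$ stable under the involution \cite{Taft}, and write $\mathfrak s=\mathfrak k_s\oplus\mathfrak p_s$. The ideal $[\mathfrak g,\mathfrak r]$ consists of nilpotent operators, so $\lambda\neq0$ on $[\mathfrak p_s,\mathfrak p_s]$. On $\mathfrak k_s$ we have $\lambda=\kappa(z,\cdot)$, where $\kappa$ is the Killing form of $\mathfrak s$ and $z$ is central in $\mathfrak k_s$. As $\mathfrak k_s$ is reductive in $\mathfrak s$, $z$ is semi-simple. Since $\lambda([a,b])=\kappa([z,a],b)$, the operator $\ad z$ has an eigenvector $e_+\in\mathfrak p_s$ with eigenvalue $\mu\ne0$. This vector is nilpotent. By \cite{KR}, every nonzero nilpotent element of $\mathfrak p_s$ belongs to an $\mathfrak{sl}_2$-triple $(e_+,H,e_-)$ with $H\in\mathfrak k_s$, $e_-\in\mathfrak p_s$. Then $\lambda(H)=\mu\kappa(e_+,e_-)\ne0$. Being an eigenvalue of $H$ on $V$, this number is an integer. So the trace \eqref{trace} for $\delta=H$ has modulus at least $n$.

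On the other hand, decompose $\mathfrak g$ into irreducible $\mathfrak{sl}_2$-modules with highest weight vectors in $\mathfrak k$ or in $\mathfrak p$, one of them being spanned by the triple. In a module of highest weight $d$ the weight vectors lie alternately in $\mathfrak k$ and $\mathfrak p$. The weights in $\mathfrak p$ thus form an arithmetic progression from $d$ or $d-2$ to $-d$ or $-d+2$, and their mean is $0$ or $\pm1$. The triple itself contributes the weights $2,-2$. So the trace has modulus at most $n-2$, a contradiction.
\end{proof}

\begin{theorem}\label{to_alg}
Let $n\ge2$, $\hat\nabla\tilde C=0$, and $\hat\nabla P=0$ in the canonical frame. Fix $o\in M$. Then $(V,\gamma)$ is a unital metrised Jordan algebra $J$ of weight zero, with $\one=x(o)$ and $L_X=A_X$ for $X\in T_oM$. The immersion $f$ is a local isometry into $(M_J,h_J)$.
\end{theorem}

\begin{proof}
At every point define a commutative product on $V$ by $L_x=I$, $L_X=A_X$ and $y\bullet y=\mu x+\theta^\sharp$. We choose $\mu$ such that $B=K_{\theta^\sharp}+\mu I-P^2$ is traceless. By inspection $\gamma$ is a trace form. By Lemma \ref{adapted} the product is $\D$-parallel. So $[L_X,L_Y]=-R^\D(X,Y)$ is a derivation. It kills $y$, and hence commutes with $L_y$.

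The skew operator $[L_y,L_X]$ kills $x$. On $Y\in T$ it takes the value
\[
h(BX,Y)x+PK_XY+h(X,Y)\theta^\sharp-K_XPY-\theta(Y)X,
\]
which equals $h(BX,Y)x$ by \eqref{PK}. So it maps $y$ to $-BX$, and the block $T\to T$ of $[[L_y,L_X],L_Y]$ is $-BX\odot Y$. By the Jacobi identity this is symmetric in $X,Y$. Thus $B$ is scalar by \eqref{scalar}, so $B=0$ and $[L_y,L_X]=0$.

Therefore every $\delta=[L_a,L_b]$ is a skew derivation. Then $\gamma(\delta u,u^2)=-2\gamma(\delta u,u^2)$, so this number vanishes. By \eqref{pair} we get $[L_u,L_{u^2}]=0$, the Jordan identity. Clearly $\mathfrak m=T_oM$.

Let $g_t\in GL(V)$ be the $\D$-parallel transport along the geodesic from $o$ with velocity $X$. Since $D=\D+A$ and $A$ is parallel, $\dot g_t=g_tL_X$. So $g_t=\exp(tL_X)$, and the transport $g$ along a broken geodesic is a product of such operators. At the endpoint we have $x=g\one$ and $\nu=\gamma(\one,g^{-1}\cdot)$ with $g\in\Theta$. By \eqref{inverse} this is the lift of $M_J$ from Section \ref{sec_alg}.
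\end{proof}

\subsection{Immersions defined by Jordan algebras}

\begin{theorem}\label{to_imm}
Let $(J,\gamma)$ be a unital metrised Jordan algebra of weight zero and dimension $n+2\ge4$. Then $(M_J,h_J)$ is a complete symmetric space, homogeneous under projective transformations, with $\hat\nabla\tilde C=0$ and $\hat\nabla P=0$. The algebra assigned to it by Theorem \ref{to_alg} is $(J,\gamma)$.
\end{theorem}

\begin{proof}
By \eqref{inverse} the inversion $x\mapsto x^{-1}$ maps $M_J$ to itself. It preserves $h_J$, and its differential at $\one$ is $-I$. So the homogeneous space $M_J$ is symmetric, and hence complete. The inversion conjugates $g\in\Theta$ into $(g^*)^{-1}$. Therefore the $\exp(tL_X)$, $X\in\mathfrak m$, are transvections, and $\Theta$-invariant tensors are parallel.

Take $\beta=\chi=0$. Then $K$ is invariant, and it is traceless by \eqref{det}, since $\Theta\subset SL(J)$. The canonical frame of this lift is equivariant, so $P$ is parallel too. The $\D$-parallel transport along the curve $\exp(tL_X)\one$ is $\exp(tL_X)$, whence $A_X=L_X$.

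These operators determine the product. Indeed, for non-null $X\in\mathfrak m$ we have
\begin{equation}\label{generate}
J=\R\one\oplus\mathfrak m\oplus\R X^2,\qquad X^2\bullet X^2=L_X^3X .
\end{equation}
The trace form is determined by the product and by $\gamma(\one,\cdot)=\nu(o)$.
\end{proof}

\begin{remark}
In general $M_J$ is not embedded. The graph of the multi-valued function $\arg z_1+\sqrt2\arg z_2$ on $(\mathbb C\setminus0)^2$ is a Jordan hypersurface by \eqref{ext}, and it is dense. The word ``embedded'' in \cite[Theorem 4.19]{Hil21} should be read as ``injectively immersed''.
\end{remark}

\subsection{An exceptional family in dimension 3}

Let $\psi(z)$ be a smooth function, and let $\Gamma(z)\in\R^3$ be a fundamental system of solutions of $\Gamma'''=\psi'\Gamma$. Consider the hypersurface in $\mathbb P(\R^3\oplus\R^2)$ given by
\begin{equation}\label{exc}
(s,v,z)\mapsto\bigl[\,\Gamma(z)+v\Gamma''(z):s(1+v\psi(z)):sv\,\bigr],\qquad s>0 .
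\end{equation}

\begin{lemma}\label{lem_exc}
The cubic form is weakly parallel and special if and only if $f$ is locally projectively equivalent to a piece of some hypersurface \eqref{exc}.
\end{lemma}

\begin{proof}
Suppose the former. Choose the sign of $\nu$ and a local basis $E_j$ such that \eqref{special} holds with the plus sign. By Lemma \ref{recurrent} the connection form of $\nabla$ in this basis takes values in $\mathfrak a=\R\diag(0,1,2)$. So $\nabla E_j=j\beta\otimes E_j$ and $de^j=-j\beta\wedge e^j$. After rescaling $h$ we have $e^1=dz$, and $\beta$ is a multiple of $dz$. By reparametrising $z$ we make $\beta$ vanish along one integral curve $\Lambda$ of $E_1$.

Choose $\chi$ such that $c=3e^0(e^1)^2$. This $K$ is again parallel, and we pass to an adapted frame. We have $[K_{E_0},K_{E_1}]=E_1\wedge E_2$ and $K_{E_2}=0$. The Bianchi identity gives $d\beta=k\,e^1\wedge e^2$ for a function $k$. As $\partial$ is injective, \eqref{gauss} yields
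\[
P=e^0\otimes e^0+k\,e^1\otimes e^2 .
\]
Now \eqref{PK} gives $\theta=0$, and \eqref{codP} gives $k=k(z)$. With $a_\pm=x\pm E_0$ and $b_\pm=E_2\pm y$, equations \eqref{frame} become
\begin{equation}\label{sys}
\begin{aligned}
da_+&=(e^0-\beta)a_++2e^1E_1+e^2b_+,\qquad&da_-&=-(e^0+\beta)a_-+e^2b_-,\\
db_+&=(e^0+\beta)b_++ke^1a_+,&db_-&=(\beta-e^0)b_-+ke^1a_-,\\
dE_1&=e^0E_1+e^1b_+ .
\end{aligned}
\end{equation}
Let $\psi'=2k$. In suitable coordinates on $V$, the solution along $\Lambda$ is
\[
(a_+^0,E_1^0,b_+^0)=(\Gamma,\tfrac12\Gamma',\tfrac12\Gamma''),\qquad a_-^0=(1,0),\qquad b_-^0=\tfrac12(\psi,1).
\]
On the leaves $z=\mathrm{const}$ we have $\beta=0$, $e^0=du$, $e^2=dv$, with $u=v=0$ on $\Lambda$. Hence
\begin{equation}\label{sol}
a_\pm=e^{\pm u}(a_\pm^0+vb_\pm^0),\qquad b_\pm=e^{\pm u}b_\pm^0,\qquad E_1=e^uE_1^0 .
\end{equation}
So $[x]=[a_++a_-]$ is \eqref{exc}, with $e^{-2u}$ and $v/2$ in place of $s$ and $v$.

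Conversely, for any $\psi$ the vectors \eqref{sol} satisfy \eqref{sys} with
\[
e^0=du,\qquad e^1=dz,\qquad e^2=dv-kv^2dz,\qquad\beta=-kv\,dz .
\]
They thus define a frame in which $c=3e^0(e^1)^2$ and $\nabla E_j=j\beta\otimes E_j$. In it $\nabla K=0$.
\end{proof}

\subsection{The correspondence}

We can now state the main result.

\begin{theorem}\label{main}
Let $f:M\to\mathbb A^{n+1}$, $n\ge3$, be a connected non-degenerate hypersurface immersion, of any signature and with any transversal vector field. Its cubic form is weakly parallel if and only if one of the following holds:

i) $f(M)$ lies in a quadric;

ii) $f$ is an envelope of quadrics in the sense of Definition \ref{def_env};

iii) up to a projective transformation, $f$ is a local diffeomorphism into the complete symmetric hypersurface $M_J$ of a unital metrised Jordan algebra $(J,\gamma)$ of weight zero;

iv) $n=3$, and $f$ is locally projectively equivalent to a piece of \eqref{exc}.

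\noindent Two Jordan hypersurfaces of dimension $n\geq3$ which are not quadrics are locally projectively equivalent if and only if $(J,t\gamma)\cong(J',\gamma')$ for some $t\ne0$.
\end{theorem}

\begin{proof}
The four cases are weakly parallel by Lemma \ref{envelope}, Theorem \ref{to_imm} and Lemma \ref{lem_exc}. Let $C$ be weakly parallel. If $C\equiv0$, we have i). If $c$ is a nonzero cube or special, the same lemmas give ii) or iv).

Otherwise take an adapted frame with traceless $K$. Lemmas \ref{recurrent} and \ref{rigid} give $\nabla K=\nabla P=0$, and Lemma \ref{closed} gives $\beta=ds$. So $\nabla$ is the Levi-Civita connection of $e^{2s}h$, and for this metric $\hat\nabla\tilde C=0$. By Lemma \ref{rigid} again, $P$ is parallel in its canonical frame. Theorem \ref{to_alg} yields iii).

For the last assertion, suppose two Weyl connections make the traceless tensor $K\neq0$ parallel. Their difference $\beta(X)I+X\wedge\beta^\sharp$ lies in $\mathfrak a$. For $X=Z\in\N$, \eqref{der} becomes $4\beta(Z)c(Z)=0$, so $\beta=0$. A local projective equivalence therefore carries $h_{J'}$ to a constant multiple $th_J$, which is the metric of $(J,t\gamma)$. By Theorem \ref{to_imm} the algebras are isomorphic. The converse is clear.
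\end{proof}

The uniqueness of the connection also shows that \eqref{exc} is not a Jordan hypersurface where $\psi'\ne0$, because there $d\beta\ne0$.

\section{Parallel traceless cubic form}\label{sec_LC}

In this section the connection is $\hat\nabla$. The exceptional families then become much smaller, and surfaces can be included.

\subsection{Arbitrary transversal vector fields}

\begin{theorem}\label{LC}
Let $f$ be a connected non-degenerate hypersurface immersion with $\hat\nabla\tilde C=0$ and $\tilde C\ne0$. Up to projective transformations the following holds.

If $n\ge3$, then $f$ is a local isometry into some $(M_J,h_J)$, or it is locally a graph
\begin{equation}\label{wave}
w=uv+\tfrac12q(z)+\phi(u),\qquad\phi'''\neq0,
\end{equation}
where $q$ is a non-degenerate quadratic form on $\R^{n-2}$.

If $n=2$, then $f$ is locally given by a fundamental system of solutions of
\begin{equation}\label{surf}
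x_{uu}=x_v+p(u)x,\qquad x_{vv}=\varepsilon x_u+r(v)x,\qquad r'=\varepsilon p',\quad\varepsilon\in\{0,1\}.
\end{equation}
Here $u,v$ are real, or else $v=\bar u$, $\varepsilon=1$ and $r=\bar p$.

Conversely, all these hypersurfaces satisfy $\hat\nabla\tilde C=0$ for a suitable $\xi$.
\end{theorem}

The system \eqref{surf} is classical. For $\varepsilon=1$ it describes the coincidence surfaces, see \cite{Sas14}.

\begin{proof}
We use the canonical frame. Let $n\ge3$. If $c$ is not a cube, Lemma \ref{rigid} and Theorem \ref{to_alg} apply. So let $c\equiv\omega^3$. Then $N=\omega^\sharp$ is parallel, and hence $R(N,\cdot)=0$.

Suppose a symmetric operator $S$ satisfies $SN\wedge Z+N\wedge SZ=0$ for all $Z$. Exterior multiplication by $N$ gives $SN=aN$. Then $S+aI$ takes values in $\R N$, and it follows that $S$ is a multiple of
\[
S_0=2N\otimes N-h(N,N)I .
\]
By \eqref{gauss} this applies to all $S=\hat\nabla_WP$. If $N$ is not null, then $S_0$ is invertible, and \eqref{codP} forces $\hat\nabla P=0$. Theorem \ref{to_alg} applies again.

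If $N$ is null, then $c=\omega^3$ and $[K_X,K_Y]=0$. So the same argument applies to $P$ itself, and $P=p\,N\otimes N$, $\theta=0$. Write $\omega=dt$, with $t(o)=0$. Then $p=p(t)$ by \eqref{codP}. From \eqref{frame} we get $dN=y\,dt$ and $dy=pN\,dt$. Together with \eqref{DG} this shows that $G$ and $\eta$ depend only on $t$, and that
\[
\dot G=-2\eta^2,\qquad\dot\eta=G(y,\cdot),\qquad\ddot\eta=p\eta .
\]
Choose coordinates $(s,u,v,z,w)$ on $V$ with $G_0=2uv+q(z)-2sw$, $\eta_0=u$, $\dot\eta_0=-s$ and $x(o)=(1,0,0,0,0)$. Then $\eta_t=a(t)u-b(t)s$, with $a(0)=\dot b(0)=1$ and $\dot a(0)=b(0)=0$. In the chart $s=1$, the equation $\eta_t(x)=0$ determines $t$ as a function of $u$. The equation $G_t(x,x)=0$ becomes \eqref{wave}, with $\phi(u)=-\int_0^{t(u)}(a(\tau)u-b(\tau))^2d\tau$. We have $\phi'''\ne0$ because $\tilde C\neq0$.

Conversely, equip \eqref{wave} with $\xi=|\phi'''|^{-1/2}\partial_w$. The null field $\partial_v$ is Killing, and its dual form $\omega=|\phi'''|^{1/2}du$ is closed, hence parallel. Since $\tilde C=\pm\omega^3$, this tensor is parallel.

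Let $n=2$. A nonzero rotation annihilates no nonzero traceless cubic, so $R=0$. By \eqref{gauss}, $\tr P$ is constant. After scaling $h$ by a constant there are real or complex conjugate coordinates with $h=2\,du\,dv$ and $c=du^3+\varepsilon\,dv^3$. By \eqref{codP}, $p=P(\partial_u,\partial_u)$ depends only on $u$, and $r=P(\partial_v,\partial_v)$ only on $v$. Lemma \ref{adapted} gives $\theta=r\,du+\varepsilon p\,dv$ and $d\theta=0$. So \eqref{frame} yields \eqref{surf}. Conversely, $r'=\varepsilon p'$ is the compatibility condition $x_{uuvv}=x_{vvuu}$ of this system. The lift with $\nu(x_{uv})=1$ has $h=2\,du\,dv$ and $c_0\equiv du^3+\varepsilon\,dv^3$.
\end{proof}

The proof shows that in every case $\tr P$ is constant.

\subsection{Graph immersions and centro-affine immersions}

\begin{theorem}\label{graph}
Let $f$ be a connected non-degenerate graph or centro-affine immersion, $n\ge2$.

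i) If $\hat\nabla\tilde C=0$, then $f(M)$ lies in a quadric or $\hat\nabla C=0$.

ii) If $\hat\nabla C=0$, then $f$ is a local isometry into a Jordan hypersurface whose algebra has a one-dimensional ideal. This ideal is isotropic for a graph immersion and non-isotropic for a centro-affine one. Conversely, every one-dimensional ideal of $J$ makes $M_J$ such an immersion with $\hat\nabla C=0$.
\end{theorem}

\begin{proof}
Let $(f,\nu_0)$ be the lift with $\nu_0(\xi)=1$. There is a constant $b\in V$ with $\nu_0(b)=1$. For a graph immersion $b=\xi$ and $\ell(b)=0$. For a centro-affine one $\pm b$ is the centre, and $\ell(b)\ne0$. Assume $\hat\nabla\tilde C=0$, and let $x=e^sf$, $\nu=e^{-s}\nu_0$ be the lift of the canonical frame, with $s(o)=0$. Then $c=-\frac12C+3\,ds\cdot h$. So $C$ is parallel if and only if $\Upsilon=(ds)^\sharp$ is.

Write $\ell=\gamma(a,\cdot)$. Since $\ell$ and $b$ are constant, $\D_Xa=A_Xa$ and $\D_Xb=-A_Xb$. The $y$-components of $a,b$ are $e^s,e^{-s}$, and the $y$-components of these equations give
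\[
a=e^s\bigl((\kappa+\lambda)x+\Upsilon+y\bigr),\qquad b=e^{-s}\bigl((\kappa-\lambda)x+\Upsilon+y\bigr)
\]
with functions $\kappa,\lambda$. The sum and the difference of their $T$-components are
\[
\hat\nabla\Upsilon=\lambda I,\qquad P=\Upsilon\otimes\Upsilon-K_\Upsilon-\kappa I .
\]
Hence $\hat\nabla_XP=\lambda(X\odot\Upsilon-K_X)-d\kappa(X)I$. Now \eqref{codP} gives $d\kappa=-\lambda\,ds$, and so $d\tr P=(n+2)\lambda\,ds$. If $\tilde C\ne0$, then $\tr P$ is constant. On the open set where $\lambda\ne0$ we then have $\Upsilon=0$, which contradicts $\hat\nabla\Upsilon=\lambda I$. So $\lambda=0$, and i) follows.

If $\hat\nabla C=0$, then $\lambda=0$, $\kappa$ is constant and $P$ is parallel. So Theorem \ref{to_alg} applies. The section $z=\kappa x+\Upsilon+y$ is $\D$-parallel, and $a=e^sz$ gives $A_Xz=ds(X)z$. At $o$ we have $a=b=z$, and thus $\ell(X\bullet u)=\ell(X)\ell(u)$ for $X\in\mathfrak m$, $u\in J$. By \eqref{generate}, $\ell$ is an algebra homomorphism. This means $u\bullet z=\ell(u)z$. So $\R z$ is an ideal, with $\gamma(z,z)=\ell(b)$.

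Conversely, let $\R z$ be an ideal. As $\gamma$ is non-degenerate, we can normalize $\gamma(\one,z)=1$. Then $u\bullet z=\ell(u)z$, where $\ell=\gamma(z,\cdot)$ is a homomorphism. On $M_J$ we get $\ell(x)\nu(z)=\ell(x)\ell(x^{-1})=1$. So $(x/\ell(x),\ell(x)\nu)$ is the lift of a graph immersion if $\ell(z)=0$, and up to a constant factor that of a centro-affine immersion otherwise. Its metric is $h_J$, and $ds=d\log|\ell(x)|$ is $\Theta$-invariant, hence parallel.
\end{proof}

For a graph immersion $J$ is thus the double extension of a metrised Jordan algebra $J_0$ with $a=0$. By \eqref{ext} the equation $\Phi=0$ reads $t=F(u)$. This recovers the correspondence of \cite{Hil21} for $n\ge2$. The algebra of the example $|z|^3=\det X$ is a sum of simple algebras of dimensions 3 and 6. By Theorems \ref{main} and \ref{graph}, this hypersurface is not even locally projectively equivalent to a graph or centro-affine immersion with parallel cubic form.

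\section{Definite and Lorentzian hypersurfaces}\label{sec_list}

Finally we list the Jordan hypersurfaces whose metric has at most one negative eigenvalue. Consider the following functions.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|c|c}
&potential&weight&index\\\hline
1&$a\log\det X$, \ $a>0$&$ar$&$0$\\
2&$a\log q(z)$, \ $a>0$ or $a<0$&$2a$&$k-1$ or $l+1$\\
3&$\re(a\log s)$, \ $a\ne0$&$\re a$&$1$\\
4&$a\log(-\det X)$, \ $a>0$&$3a$&$2$\\
5&$a\log s+t/s-F(z/s)$&$a$&$1+\text{index of }F''$\\
6&$\sum_{i=1}^2\bigl(a_i\log s_i+\frac{t_i}{s_i}-\frac{|z_i|^2}{s_i^2}\bigr)-\frac{|z_0|^2}{s_1s_2}$&$a_1+a_2$&$2$\\
7&$\re(a\log s+t/s)-|z|^2/|s|^2$&$\re a$&$2$
\end{tabular}
\end{center}
In row 1, $X$ lies in a simple Euclidean Jordan algebra of rank $r$. In row 2, $q$ is a non-degenerate quadratic form of signature $(k,l)$, $k\ge1$. In row 4, $X$ is a real symmetric matrix of signature $(2,1)$. In rows 3 and 7, $a,s,t$ are complex. In rows 5--7 the real vectors $z,z_i$ have arbitrary dimensions, possibly zero. In row 5, $F$ is a non-degenerate quadratic form of index at most 1, or one of the polynomials
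\[
z_1z_2-\tfrac13z_1^3+\tfrac12\sum_{j\ge3}z_j^2,\qquad z_1z_3+\tfrac12z_2^2-z_1^2z_2+\tfrac14z_1^4+\tfrac12\sum_{j\ge4}z_j^2 .
\]

\begin{theorem}\label{list}
The Jordan hypersurfaces whose metric has $j\in\{0,1\}$ negative eigenvalues are, near $[\one]$, exactly the zero sets of the sums of such functions in separate variables, with total weight $0$ and total index $j+1$.
\end{theorem}

\begin{proof}
The index of $\gamma$ exceeds that of $h_J$ by one. We must therefore find the orthogonally indecomposable unital metrised Jordan algebras of index at most 2. For index 1 compare \cite{Kob}.

Let $J$ be simple. If it is a complex algebra, then $\gamma$ is neutral, so $J=\mathbb C$ (row 3). Otherwise $\gamma$ is a multiple of the standard trace form, and we use the classification in \cite[Section VIII.5]{FK}. Ranks 1 and 2 give row 2. In rank at least 3, consider first the matrices over $\mathbb K=\R,\mathbb C,\mathbb H,\mathbb O$ which are self-adjoint for a Hermitian form of signature $(k,l)$. Their trace form has at least three positive and exactly $kl\dim\mathbb K$ negative eigenvalues. This leaves rows 1 and 4. The other algebras consist of the Hermitian matrices over a split composition algebra, or of all or the skew-Hermitian quaternionic matrices of size at least 2. Their trace forms have at least three eigenvalues of each sign.

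Let $J$ be not simple. A minimal ideal is non-degenerate or isotropic. By indecomposability it is isotropic, so it has square zero and lies in $\Rad$. The ideal $\Rad^\perp$ is the sum of the orthogonal complements of the maximal ideals, and these are minimal. Hence $\Rad^\perp\subset\Rad$ is isotropic, and $\dim J/\Rad=\dim\Rad^\perp\le2$.

If $J/\Rad=\R$, then $J$ is a double extension of a nilpotent algebra $J_0$ of index at most 1. By \cite[Section 5]{Hil21}, see also \cite{HLLV}, the function \eqref{F} of such an algebra is one of those above. So \eqref{ext} gives row 5.

Otherwise $J/\Rad$ is $\R^2$ or $\mathbb C$. Lift it to a subalgebra $S=\R\one\oplus\R\iota$ with $\iota^2=\epsilon\one$, $\epsilon=\pm1$. The space $S\oplus\Rad^\perp$ has signature $(2,2)$. So its orthogonal complement $W$ is positive definite, and $\Rad=W\oplus\Rad^\perp$. Elements of $\Rad$ act on $\Rad/\Rad^\perp\cong W$ by nilpotent self-adjoint operators, hence by zero. Thus $\Rad\bullet\Rad\subset\Rad^\perp$, and every product with three factors in $\Rad$ vanishes. For $s\in S$ near $\one$ and $v\in\Rad$, Taylor's formula gives
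\[
\Phi(s+v)=\Phi(s)+\gamma(s^{-1},v)-\tfrac12\gamma(U_s^{-1}v,v).
\]
The operator $L_\iota$ is self-adjoint on $W$ and satisfies $L_\iota^3=\epsilon L_\iota$. For $\epsilon=1$ its eigenvalues lie in $\{1,-1,0\}$. On the eigenspaces $U_s$ acts by $s_1^2,s_2^2,s_1s_2$, and we get row 6. For $\epsilon=-1$ it vanishes on $W$, where $U_s=|s|^2$, and we get row 7.

It remains to see that rows 6 and 7 occur for all parameters. The data $\gamma|_S$ and $L_\iota|_W$ define a metrised commutative algebra $J=S\oplus W\oplus S^*$, with $S^*$ in place of $\Rad^\perp$. The quotient $J/S^*$ is a split null extension of $S$ by Peirce bimodules, hence a Jordan algebra. So $\gamma([L_u,L_{u^2}]a,b)=0$ if $a$ or $b$ lies in $W\oplus S^*$. For $a,b\in S$ the same follows from \eqref{pair}, since $[L_a,L_b]=0$. Thus $J$ is a Jordan algebra.
\end{proof}

\begin{corollary}
Up to affine equivalence and the sign of $\xi$, the Lorentzian graph immersions with parallel cubic form are locally obtained as follows. Take a sum as in Theorem \ref{list}, of total index 2, with a term from row 5 or 6. In this term put $s=1$, respectively $s_1=1$, and solve $\Phi=0$ for $t$, respectively $t_1$.
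\end{corollary}

\begin{proof}
By Theorem \ref{graph} we have to find the isotropic one-dimensional ideals. Such an ideal lies in one indecomposable summand, which is not simple and has a quotient $\R$. So the summand belongs to row 5 or 6, and the ideal is the axis of $t$ or of one of the $t_i$.
\end{proof}

\end{document}
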